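\documentclass[10pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{Theorem}[subsection]{Theorem}
\newtheorem{Proposition}[subsection]{Proposition}
\newtheorem{Lemma}[subsection]{Lemma}
\newtheorem{Conjecture}[subsection]{Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[subsection]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}

\title{A short proof of Knaf's conjecture on extensions of valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V \subset W$ be a local extension of valuation rings whose fraction fields form a finite extension. Knaf conjectured, and Datta proved, that $W$ is essentially of finite type over $V$ exactly when the extension has no defect and its initial index equals its ramification index. We give a short proof of Datta's theorem. The point is that $W$ is integral over a local ring $R$ of a simple extension $V[t]$. Essential finite generation over $V$ then means module finiteness over $R$, which can be tested after the faithfully flat base change from $R$ to its Henselization.
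\end{abstract}

\maketitle

\section{Introduction}

Consider a finite extension of fields $L/K$, a valuation $\omega$ of $L$, and its restriction $\nu$ to $K$. Write $(\cO_\nu, \fm_\nu, \kappa_\nu) \subset (\cO_\omega, \fm_\omega, \kappa_\omega)$ for the valuation rings and $\Gamma_\nu \subset \Gamma_\omega$ for the value groups. The \emph{ramification index}, \emph{inertia index} and \emph{initial index} of $\omega/\nu$ are
\[
e = [\Gamma_\omega : \Gamma_\nu], \qquad
f = [\kappa_\omega : \kappa_\nu], \qquad
\epsilon = \#\{\gamma \in \Gamma_\omega : \gamma \geq 0 \text{ and } \gamma < \delta \text{ for all positive } \delta \in \Gamma_\nu\}.
\]
Let $K^h$ and $L^h$ be the fraction fields of the Henselizations $\cO^h_\nu$ and $\cO^h_\omega$. One calls $\omega/\nu$ \emph{defectless} if $[L^h:K^h] = ef$. By a classical theorem, the integral closure $A$ of $\cO_\nu$ in $L$ is a finite $\cO_\nu$-module exactly when every extension of $\nu$ to $L$ is defectless and has $\epsilon = e$ \cite[Thm.\ 18.6]{End72}. The ring $\cO_\omega$ is one of the local rings of $A$, and Knaf proposed the corresponding statement for this ring alone \cite{CN21}.

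\begin{Conjecture}[Knaf]
\label{conj:Knaf}
The ring $\cO_\omega$ is essentially of finite type over $\cO_\nu$ if and only if $\omega/\nu$ is defectless and $\epsilon = e$.
\end{Conjecture}

The question is motivated by the work of Knaf and Kuhlmann on local uniformization \cite{KK05, KK09}. Knaf showed that the two conditions are necessary \cite[Thm.\ 4.1]{CN21}. Their sufficiency was first obtained for
\begin{itemize}
\item extensions contained in the absolute inertia field of $K$ \cite[Thm.\ 1.3]{KN14};
\item normal extensions, and extensions in which $\nu$ extends uniquely \cite[Cor.\ 2.2]{CN21};
\item valuations centered on excellent two-dimensional local domains with fraction field $K$, and Abhyankar valuations of function fields \cite{CN21, Cut22};
\item valuations of function fields of characteristic $0$ that are trivial on the ground field \cite[Thm.\ 1.3]{Cut19}.
\end{itemize}
Datta then proved the conjecture in general, in the following stronger form \cite[Thm.\ 1.2]{Dat23}.

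\begin{Theorem}[Datta]
\label{thm:main}
For any finite extension $L/K$ and any valuation $\omega$ of $L$ with restriction $\nu$ to $K$, these five conditions are equivalent:
\begin{enumerate}
\item[(i)] the $\cO_\nu$-algebra $\cO_\omega$ is essentially of finite presentation;
\item[(ii)] the $\cO_\nu$-algebra $\cO_\omega$ is essentially of finite type;
\item[(iii)] $[L^h:K^h] = ef$ and $\epsilon = e$;
\item[(iv)] the $\cO^h_\nu$-algebra $\cO^h_\omega$ is essentially of finite type;
\item[(v)] the $\cO^h_\nu$-module $\cO^h_\omega$ is finite.
\end{enumerate}
\end{Theorem}

Novacoski has since used key polynomials to reprove the conjecture for pure extensions \cite{Nov24}, but Datta's is the only proof of the general case that we know of. Its main step is (v) $\Rightarrow$ (i). Datta uses ascent and descent of normality to split $A \otimes_{\cO_\nu} \cO_\nu^h$ into a product of domains. He then counts the minimal primes of $B \otimes_{\cO_\nu} \cO^h_\nu$ for a filtered family of finite subalgebras $B \subset A$, and so writes $\cO^h_\omega$ as a union of Henselizations of local rings of these subalgebras \cite[Prop.\ 3.6, Cor.\ 3.7]{Dat23}. Under (v) the union stabilizes, and he concludes by descending the property of being a valuation ring. The converse needs a separate argument, either Knaf's theorem or Zariski's Main Theorem \cite[Rem.\ 5.1]{Dat23}.

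Our proof changes the base ring instead. The source of the difficulty is that $\cO_\omega$ need not be integral over $\cO_\nu$. However, if $t \in A$ lies in $\fm_\omega \cap A$ and in no other maximal ideal of $A$, then $\cO_\omega$ is integral over the local ring $R$ of $\cO_\nu[t]$ that it dominates. This gives
\[
\text{(ii)}
\iff \cO_\omega \text{ is finite over } R
\iff \cO^h_\omega = \cO_\omega \otimes_R R^h \text{ is finite over } R^h
\iff \text{(v)},
\]
where the middle step is faithful flatness of $R \to R^h$. Both directions are proved at once. The argument involves no normality, minimal primes or approximation of $\cO^h_\omega$ by subrings, and it uses neither Zariski's Main Theorem nor any known case of Conjecture \ref{conj:Knaf}.

The plan of passing to Henselizations comes from Knaf and Datta, and subalgebras that separate the maximal ideals of $A$ already appear in \cite[Cor.\ 3.7]{Dat23}. Isolating one maximal ideal by a single element is an old device. It is familiar from the local structure theorem for \'etale algebras \cite[Chap.\ V]{Ray70}, and is used for inertial extensions in \cite[Thms.\ 1.2 and 1.3]{KN14}, following Kuhlmann and van den Dries. The three lemmas below are also classical, and we prove them so that the whole argument is visible. Our contribution is the reduction to finiteness over $R$ in Proposition \ref{prop:key}.

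Section \ref{sec:conventions} lists the textbook facts that we assume. Section \ref{sec:hensel} contains the main argument, which holds over any local ring. Section \ref{sec:ramification} relates module finiteness to $e$, $f$ and $\epsilon$, and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Conventions and standard facts}
\label{sec:conventions}

Rings are commutative and unital, and are not assumed noetherian. An algebra is \emph{finite} if it is finitely generated as a module. It is \emph{essentially of finite type} (resp.\ \emph{presentation}) if it is a localization of a finitely generated (resp.\ finitely presented) algebra. Valuations are additive and take the value $\infty$ at $0$.

We use the following properties of the Henselization $R^h$ of a local ring $(R, \fm)$.
\begin{enumerate}
\item[(H1)] $R^h$ is a Henselian local ring, faithfully flat over $R$, and $R^h/\fm R^h = R/\fm$ \cite[Thm.\ 18.6.6]{EGA}.
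\item[(H2)] A local map from $R$ to a Henselian local ring extends uniquely to a local map from $R^h$ \cite[Thm.\ 18.6.6]{EGA}. In particular, Henselization is functorial for local maps.
\item[(H3)] A finite algebra over a Henselian local ring is a finite product of Henselian local rings \cite[Tag 04GH]{Stacks}. Hence a local ring that is integral over a Henselian local ring is Henselian: its finite subalgebras are local by lying over, and Hensel's lemma passes to their union.
\item[(H4)] If $R$ is a valuation ring, then so is $R^h$, and $R \to R^h$ induces an isomorphism of value groups \cite[Tag 0ASK]{Stacks}.
\end{enumerate}
From valuation theory we need three facts, stated in the notation of the introduction.
\begin{enumerate}
\item[(V1)] $A$ has finitely many maximal ideals, and $\cO_\omega$ is its localization at one of them \cite[Chap.\ VI, \S 8.3, Thm.\ 1 and \S 8.6, Prop.\ 6]{Bou98}.
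\item[(V2)] $ef \leq [L:K]$ \cite[Chap.\ VI, \S 8.1, Lem.\ 2]{Bou98}.
\item[(V3)] A finite torsion-free module over a valuation ring is free \cite[Chap.\ VI, \S 3.6, Lem.\ 1]{Bou98}.
\end{enumerate}

\section{Henselization and finiteness}
\label{sec:hensel}

No valuations appear in this section. We begin with two lemmas on integral algebras.

\begin{Lemma}
\label{lem:integral}
An integral $R$-algebra $B$ that is essentially of finite type is finite.
\end{Lemma}

\begin{proof}
There is a finitely generated, hence finite, $R$-subalgebra $C \subset B$ such that every element of $B$ has the form $cu^{-1}$, where $c, u \in C$ and $u$ is a unit of $B$. The element $u^{-1}$ satisfies a monic equation over $R$, say of degree $d$. Multiplying this equation by $u^{d-1}$ shows that $u^{-1} \in R[u] \subset C$. Thus $B = C$.
\end{proof}

The second lemma is a special case of the compatibility of Henselization with integral base change; compare \cite[Prop.\ 18.6.8]{EGA}.

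\begin{Lemma}
\label{lem:base-change}
Let $(R, \fm)$ be a local ring, $B$ an integral $R$-algebra and $\fq$ a maximal ideal of $B$.
\begin{enumerate}
\item If $B$ is finite over $R$, then $(B_\fq)^h$ is finite over $R^h$.
\item If $B$ is local, then $B^h = B \otimes_R R^h$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The ring $C = B \otimes_R R^h$ is integral over $R^h$. So all maximal ideals of $B$ and of $C$ lie over $\fm$, and $C/\fm C = B/\fm B$ by (H1). The maximal ideals of $C$ are therefore the extensions of those of $B$. Put $D = C_{\fq C}$. In case (1), $D$ is a direct factor of $C$ by (H3), so it is finite over $R^h$. In case (2), $C$ is local and $D = C$. It thus suffices to show, in both cases, that $D = (B_\fq)^h$ as an $R^h$-algebra.

The local ring $D$ is integral over $R^h$, hence Henselian by (H3), and the maps $B_\fq \to D$ and $R^h \to D$ are local. Let $\varphi \colon B_\fq \to H$ be a local map to a Henselian local ring. By (H2), the composite $R \to H$ has a unique local extension $\psi \colon R^h \to H$. The map $C \to H$ defined by $\varphi$ and $\psi$ sends the maximal ideal $\fq C$ into the maximal ideal of $H$, so it induces a local map $D \to H$ extending $\varphi$. Any other local extension of $\varphi$ restricts to $\psi$ on $R^h$, and so equals this one. Hence $D$ has the universal property of $(B_\fq)^h$.
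\end{proof}

We come to the main step.

\begin{Proposition}
\label{prop:key}
Let $V$ be a local ring and $V \subset A$ an integral extension such that $A$ has finitely many maximal ideals. Let $\fn$ be one of them, and put $W = A_\fn$. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $W$ is a localization of a finite $V$-subalgebra of $A$;
\item[(b)] $W$ is essentially of finite type over $V$;
\item[(c)] $W^h$ is finite over $V^h$;
\item[(d)] $W^h$ is essentially of finite type over $V^h$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By the Chinese Remainder Theorem, there is $t \in \fn$ that lies in no other maximal ideal of $A$. Put
\[
\fq = \fn \cap V[t], \qquad S = V[t] \setminus \fq, \qquad R = V[t]_\fq.
\]
Since $A$ is integral over $V[t]$, the ideal $\fq$ is maximal, and so is every prime of $A$ over $\fq$. Such a prime contains $t$, so it is $\fn$. The integral extension $S^{-1}A$ of $R$ therefore has $S^{-1}\fn$ as its only maximal ideal. In other words,
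\[
W = S^{-1}A, \quad \text{and $W$ is integral over $R$.}
\]
Applying Lemma \ref{lem:base-change}(1) to $V \subset V[t]$ and Lemma \ref{lem:base-change}(2) to $R \subset W$, we find that
\begin{equation}
\label{eq:tower}
R^h \text{ is finite over } V^h \qquad \text{and} \qquad W^h = W \otimes_R R^h.
\end{equation}
In particular $W^h$ is integral over $V^h$, so (c) $\Leftrightarrow$ (d) by Lemma \ref{lem:integral}. We compare (a), (b) and (c) with the condition
\[
(*) \qquad W \text{ is a finite $R$-module.}
\]

Clearly (a) implies (b). If (b) holds, then $W$ is also essentially of finite type over $R$, and Lemma \ref{lem:integral} gives $(*)$. If $(*)$ holds, then $W = S^{-1}A$ is spanned over $R$ by some $a_1, \dots, a_r \in A$. Hence $W = S^{-1}V[t, a_1, \dots, a_r]$, which gives (a).

Finally, by \eqref{eq:tower}, condition (c) says that $W \otimes_R R^h$ is a finite $R^h$-module. This follows from $(*)$. Conversely, if this module is finite, it has generators $w_1 \otimes 1, \dots, w_r \otimes 1$. Then $(W/\sum_i Rw_i) \otimes_R R^h = 0$, and faithful flatness gives $W = \sum_i Rw_i$. Thus (c) $\Leftrightarrow$ $(*)$.
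\end{proof}

\section{Finite extensions of valuation rings and ramification theory}
\label{sec:ramification}

The numerical conditions enter through a dimension count that can be found in \cite[Chap.\ VI, \S 8.5]{Bou98} and \cite[\S 18]{End72}. The definitions of $e$, $f$ and $\epsilon$ make sense for any extension of valued fields, and in this section we do not assume that $L/K$ is finite.

\begin{Lemma}
\label{lem:count}
Let $(K, \nu) \subset (L, \omega)$ be an extension of valued fields with $e$ and $f$ finite. Then $\cO_\omega$ is finite over $\cO_\nu$ if and only if $[L:K] = ef$ and $\epsilon = e$.
\end{Lemma}

\begin{proof}
Let $E \subset \Gamma_\omega$ be the set counted by $\epsilon$. If $\gamma < \gamma'$ lie in $E$, then $0 < \gamma' - \gamma \leq \gamma'$, so $\gamma' - \gamma \notin \Gamma_\nu$. Hence $\epsilon \leq e$. With (V2) this gives $\epsilon f \leq ef \leq [L:K]$, so the two equalities in the statement amount to the single equality $[L:K] = \epsilon f$.

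The set $E$ is an initial segment of the non-negative part of $\Gamma_\omega$, and $\fm_\nu\cO_\omega$ consists of the elements of $\cO_\omega$ whose value is not in $E$. So $\cO_\omega/\fm_\nu\cO_\omega$ has a filtration with successive quotients
\[
\{x \in L : \omega(x) \geq \gamma\}/\{x \in L : \omega(x) > \gamma\} \cong \kappa_\omega, \qquad \gamma \in E.
\]
Its dimension over $\kappa_\nu$ is therefore $n \coloneqq \epsilon f$.

Suppose $\cO_\omega$ is finite over $\cO_\nu$. By (V3) it is free, necessarily of rank $n$. Its $K$-span in $L$ is then a domain of dimension $n$ over $K$, hence a field, hence all of $L$. Thus $[L:K] = n$.

Conversely, suppose $[L:K] = n$. Lift a basis of $\cO_\omega/\fm_\nu\cO_\omega$ to $x_1, \dots, x_n \in \cO_\omega$. Any $x \in \cO_\omega$ satisfies a nontrivial $K$-linear relation
\[
c_0x = c_1x_1 + \dots + c_nx_n.
\]
After dividing by a coefficient of least value, we may assume that all $c_i$ lie in $\cO_\nu$ and that one of them is $1$. If $c_0$ were in $\fm_\nu$, reduction modulo $\fm_\nu\cO_\omega$ would give a nontrivial relation among the basis elements. So $c_0$ is a unit, and $x \in \sum_i \cO_\nu x_i$.
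\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\begin{proof}
By (V1), Proposition \ref{prop:key} applies to $V = \cO_\nu$, its integral closure $A$ in $L$, and $W = \cO_\omega$. It shows that (ii), (iv) and (v) are equivalent, and that when they hold, $\cO_\omega$ is a localization of a finite $\cO_\nu$-algebra $B \subset A$. By (V3), $B$ has a finite basis over $\cO_\nu$. As an algebra it is presented by this basis, subject to the finitely many relations that express $1$ and the products of two basis elements in terms of the basis. Hence (ii) $\Rightarrow$ (i), and the converse is trivial.

It remains to compare (iii) and (v). By (H4), every nonzero element of $\cO^h_\nu$ is a unit times a nonzero element of $\cO_\nu$. The local map $\cO^h_\nu \to \cO^h_\omega$ is therefore injective, and it makes $L^h/K^h$ an extension of valued fields. By (H1) and (H4), this extension has the same $e$, $f$ and $\epsilon$ as $\omega/\nu$, and $e$ and $f$ are finite by (V2). Lemma \ref{lem:count}, applied to $L^h/K^h$, gives (iii) $\Leftrightarrow$ (v).
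\end{proof}

\begin{Remark}
The proof also says which generators to take. Assume the conditions of Theorem \ref{thm:main}, and let $t$ and $R$ be as in the proof of Proposition \ref{prop:key}. Choose $a_1, \dots, a_r \in A$ whose classes generate the $\kappa_\nu$-algebra $\cO_\omega/\fm_\nu\cO_\omega$, for example by lifting a basis and clearing a common denominator. Since $\cO_\omega$ is finite over $R$, Nakayama's lemma gives $\cO_\omega = R[a_1, \dots, a_r]$. So $\cO_\omega$ is a localization of $\cO_\nu[t, a_1, \dots, a_r]$.
\end{Remark}

\end{document}
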